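\documentclass[11pt,letterpaper]{article}
\usepackage[total={6.5in,9in}]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\TP}{\texttt{TreePrice}}
\newcommand{\LS}{\texttt{LadderSearch}}
\newcommand{\PB}{\texttt{PieceBuild}}
\newcommand{\PM}{\texttt{PieceMatch}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\height}{\mathrm{ht}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\Prob}[1]{\mathbf{Pr}\left[#1\right]}
\newcommand{\Exp}[1]{\mathbf{E}\left[#1\right]}

\title{Near-Optimal Pricing of Parking in a Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study posted-price algorithms for online metrical matching and online metrical search on a tree with $k$ servers. We show that every online algorithm can be replaced by a posted-price algorithm that costs at most five times as much. For search we obtain the optimal competitive ratio $O(\log k)$. For matching we obtain $O(\log k\log\log k)$. This is the first poly-log competitive posted-price algorithm for matching on arbitrary trees, and it improves on the $O(\log^2 k)$ ratio known for online algorithms that are not restricted to prices.
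\end{abstract}

\section{Introduction}

A demand-responsive parking system, such as SFpark in San Francisco, cannot tell a driver where to park. It can only adjust the meters and let each driver choose. The question behind this paper is how much extra driving this lack of control causes.

The standard model is \emph{online metrical matching}. There are $k$ servers (parking spots) at known points of a metric space. Then $k$ requests (cars) arrive one at a time, and each must be matched at once to an unused server. The cost is the total distance between matched pairs. An algorithm is $c$-competitive if on every request sequence, fixed in advance, its expected cost is at most $c$ times the cost $\OPT$ of an optimal matching. Throughout, the metric $d$ is that of a tree $T$ with positive edge lengths $w_e$. Servers and requests lie at vertices, and several may share a vertex.

\emph{Online metrical search} is the special case in which some optimal matching has only one pair at positive distance. Equivalently, parking spots are decommissioned one after another, and a single car must keep moving so that it always occupies a spot in commission.

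A \emph{posted-price} algorithm puts a price on every unused server before it sees the next request. The request takes a server that minimizes distance plus price, and the algorithm then learns where the request arrived. Prices serve only to steer the requests and are not part of the cost.

Bender, Gilbert, Krishnan and Pruhs~\cite{BGKP} asked whether posted prices can be poly-log competitive for matching on trees. Their main theorem answers this for search, with competitive ratio $O(\log^6\Delta\log^2 n)$ on an $n$-vertex tree of aspect ratio $\Delta$. We improve their ratio to the best possible one, and we answer their question for matching.

\subsection{Prior Related Work}

Cohen, Eden, Fiat and Je\.z~\cite{CEFJ15} introduced posted prices for this problem and gave an $O(\log\Delta)$-competitive algorithm on the line. They later priced the $k$-server problem on trees~\cite{CEFJ19}. In~\cite{BGKP} the matching algorithms on trees that prices can implement are characterized by a monotonicity property. Subsequent work designed monotone algorithms for special trees. There is a poly-log competitive one for spiders~\cite{BGP}, which are trees with at most one vertex of degree above two, and a randomized $O(\log k)$-competitive one for the line~\cite{AAP}. The latter paper discusses the obstacles to reaching general trees.

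Without the restriction to prices, the optimal deterministic ratio is $2k-1$~\cite{KP,KMV}. Randomized algorithms have ratio $\Omega(\log k)$ already on a star. Embedding into hierarchically separated trees (HSTs)~\cite{Bartal,FRT} led to upper bounds of $O(\log^3k)$~\cite{MNP} and then $O(\log^2k)$~\cite{BBGN} in every metric. To our knowledge nothing better was known for general trees. The ratio $O(\log k)$ is known for metrics of constant doubling dimension~\cite{GL}, and it is achieved deterministically on the line~\cite{Rag}. Recently Gor, Roy and Varadarajan~\cite{GRV} obtained $O(\log b\log\log b)$ on $2$-HSTs with at most $b$ children per node.

\subsection{Our Contribution}

Let $L$ be the number of leaves of the smallest subtree that contains all servers. We may assume that the servers are not all at one vertex, so $2\le L\le k$.

In Section~\ref{sec:price} we show that on a tree, prices lose at most a factor of $5$ against \emph{any} online algorithm (Theorem~\ref{thm:price}). So there is no need to design monotone algorithms. We simulate the given algorithm and post prices that draw requests toward the parts of the tree where we have more unused servers than the simulation has. Tracking a simulated algorithm through a minimum-cost matching is a familiar device~\cite{GL,CEFJ19,ACEPS}, and our orientation of the edges extends the left and right islands used on the line in~\cite{AAP}. The new point is that one set of prices, chosen before the request, works whatever the simulated algorithm does next.

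In Section~\ref{sec:search} we give a search algorithm \LS. It follows a perturbed leader, in the sense of~\cite{KV}, with independent noise at every distance scale. Its cost is bounded by the square of a majorizing-measure functional~\cite{Tal} of the metric $\sqrt d$. Multiscale weights play a similar role in algorithms for metrical task systems~\cite{BCLL}. We deduce an $O(\log L)$-competitive posted-price algorithm for search (Theorem~\ref{thm:search}). This is optimal for every $L$, and it depends on neither $\Delta$ nor $n$.

In Section~\ref{sec:match} we obtain a posted-price algorithm for matching with competitive ratio
\[
O(\log k+\log L\log\log L)\;\subseteq\;O(\log k\log\log k)
\]
(Theorem~\ref{thm:match}). The ratio is $O(\log k)$ on every spider, which is optimal for that class, and also whenever $L\le k^{1/\log\log k}$. The analysis in~\cite{BBGN} pays one logarithm to cut the metric into clusters of small diameter and a second one to search a cluster. We instead cut the tree into pieces that are cheap to \emph{search}, so that the two logarithms are essentially added instead of multiplied. The cutting uses random offsets, as in~\cite{KPR,BGKP}, and a telescoping sum of growth rates, as in~\cite{FRT}. Requests displace one another between pieces as in the reassignment scheme of~\cite{BBGN}.

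We do not determine the optimal ratio for matching on all trees. A factor of $\log\log k$ remains between our bound and the lower bound. By Theorem~\ref{thm:price}, whether it can be removed is now a question about ordinary online algorithms.

\section{Pricing Arbitrary Algorithms}
\label{sec:price}

This section proves the following theorem.

\begin{theorem}
\label{thm:price}
For every online matching algorithm $B$ on a tree there is a posted-price algorithm whose cost is at most $5$ times the cost of $B$. This holds for every request sequence, every outcome of the random choices of $B$, and every way in which the requests break ties. If $B$ is deterministic then so are the prices.
\end{theorem}

We describe the prices in subsection~\ref{subsec:prices} and analyze them in subsection~\ref{subsec:pricecost}.

\subsection{The Prices}
\label{subsec:prices}

\begin{definition}
Let $X$ and $Y$ be multisets of vertices of equal size. Deleting an edge $e$ splits $T$ into two sides. The \emph{imbalance} $I(e)$ is the absolute difference between the numbers of points of $X$ and of $Y$ on one side. It is the same for both sides. If $I(e)>0$, orient $e$ toward the side that has more points of $X$ than of $Y$. Let $W(X,Y)=\sum_e w_eI(e)$.
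\end{definition}

The quantity $W(X,Y)$ is the cost of an optimal matching between $X$ and $Y$, but we need only two facts that are clear from the definition. Adding the same point to both multisets does not change $W$. Moving one point a distance $x$ changes $W$ by at most $x$.

\medskip\noindent
{\bf Algorithm \TP:} Simulate $B$ on the requests seen so far. Let $X$ be the servers that are actually unused, and let $Y$ be the servers that are unused in the simulation. Choose a function $p\ge0$ on the vertices that decreases by $w_e$ along each oriented edge $e$ and is constant across each unoriented edge. Such a function exists because $T$ has no cycles. Give each server in $X$ the value of $p$ at its vertex as its price.

\begin{lemma}
\label{lem:path}
From every $y\in Y$ there is a directed path, possibly empty, to a point of $X$.
\end{lemma}

\begin{proof}
Follow oriented edges from $y$ until reaching a vertex $z$ with no outgoing edge. Every component of $T-z$ has at least as many points of $Y$ as of $X$. So $z$ has at least as many points of $X$ as of $Y$, which finishes the proof if $z=y$. If $z\ne y$, the component from which we entered $z$ has strictly more points of $Y$ than of $X$. Then $z$ has strictly more points of $X$ than of $Y$.
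\end{proof}

\subsection{Cost Analysis}
\label{subsec:pricecost}

\begin{proof}[Proof of Theorem~\ref{thm:price}]
Let $c(u,v)=d(u,v)+p(v)-p(u)$. An edge $e$ on the path from $u$ to $v$ contributes $0$ to $c(u,v)$ if it points toward $v$. It contributes $w_e$ if it is unoriented, and $2w_e$ if it points toward $u$. In particular $c\le2d$. The function $c$ inherits the triangle inequality from $d$.

Suppose that a request $r$ takes $s\in X$, while $B$ matches it to $y\in Y$. Lemma~\ref{lem:path} gives a point $z\in X$ with $c(y,z)=0$. The request minimizes $c(r,\cdot)$ over $X$, so
\begin{equation}
\label{eq:choice}
c(r,s)\le c(r,z)\le c(r,y)+c(y,z)\le2d(r,y).
\end{equation}
Now move a point of $X$ from $s$ to $r$. On the path between them, the imbalance drops by one on the edges that point toward $s$ and rises by one on all other edges. These other edges have total length at most $c(r,s)$. Hence
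\begin{equation}
\label{eq:move}
d(r,s)+W(X-s+r,Y)\le W(X,Y)+2c(r,s).
\end{equation}
Therefore
\begin{align*}
d(r,s)+W(X-s,Y-y)&=d(r,s)+W(X-s+r,Y-y+r)\\
&\le d(r,s)+W(X-s+r,Y)+d(r,y)&&\text{moving $y$ to $r$}\\
&\le W(X,Y)+2c(r,s)+d(r,y)&&\text{by \eqref{eq:move}}\\
&\le W(X,Y)+5d(r,y)&&\text{by \eqref{eq:choice}.}
\end{align*}
Since $W$ is initially zero and never negative, summing over the requests proves the theorem.
\end{proof}

For example, the algorithm of~\cite{Rag} now yields \emph{deterministic} $O(\log k)$-competitive prices on the line. The same proof also prices any $k$-server algorithm on a tree with a loss of $5$. There we may assume that $B$ moves one server per request, and the new configurations are $X-s+r$ and $Y-y+r$.

\section{The Algorithm \LS}
\label{sec:search}

In subsection~\ref{subsec:lsdesc} we define \LS, which keeps one car parked in a shrinking set of servers. We bound its cost in subsection~\ref{subsec:lscost}. In subsection~\ref{subsec:ladders} we specialize the bound to subtrees, and in subsection~\ref{subsec:optsearch} we derive the optimal result for search.

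\subsection{Algorithm Description}
\label{subsec:lsdesc}

\begin{definition}
Let $S$ be a nonempty set of servers of diameter at most $D$, and let $\epsilon_j=D2^{-j}$. A \emph{ladder} for $S$ is a sequence of partitions $\Pc_1,\dots,\Pc_J$ of $S$, not necessarily nested, with a weight $\theta(C)>0$ for each part $C$, such that:
\begin{itemize}
\item the parts of $\Pc_j$ have diameter at most $\epsilon_j$, and the parts of $\Pc_J$ have diameter $0$;
\item the weights of the parts of each $\Pc_j$ sum to at most $1$.
\end{itemize}
Parts of different partitions are regarded as distinct. Let $C_j(s)$ be the part of $\Pc_j$ that contains $s$, and let $H(C)=1+\ln(1/\theta(C))$. The \emph{size} of the ladder is
\[
\Gamma=\max_{s\in S}\sum_{j=1}^J\sqrt{\epsilon_jH(C_j(s))}.
\]
\end{definition}

\noindent
{\bf Algorithm \LS:} For each $j$ and each $C\in\Pc_j$, set $\eta(C)=\sqrt{\epsilon_j/H(C)}$ and draw an independent exponential random variable $\xi(C)$ of mean $1$. The \emph{score} of a server $s$ is
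\[
\sum_{j=1}^J\eta(C_j(s))\bigl(\xi(C_j(s))+\ln\theta(C_j(s))\bigr).
\]
The car always parks at the highest-scoring server in commission. Ties are broken by a fixed order.

\subsection{Cost Analysis}
\label{subsec:lscost}

\begin{lemma}
\label{lem:search}
Suppose that the servers in commission form a fixed decreasing sequence of nonempty subsets of $S$. Then the expected distance that the car travels after it first parks is at most $4\Gamma^2$.
\end{lemma}

\begin{proof}
By the triangle inequality we may assume that the sequence starts at $S$ and loses one server per step. Let $Z_i$ be the highest score in commission after $i$ steps. For $C\in\Pc_j$ we have $\eta(C)\ln(1/\theta(C))\le\sqrt{\epsilon_jH(C)}$, so every score is at least $-\Gamma$. Write $x_+=\max(x,0)$. Since $\Exp{(\xi(C)+\ln\theta(C))_+}=\theta(C)$, we also have
\[
\Exp{Z_0}\le\sum_j\sum_{C\in\Pc_j}\eta(C)\theta(C)\le\sum_j\sqrt{\epsilon_j}\le\Gamma.
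\]
It follows that
\begin{equation}
\label{eq:range}
\sum_i\Exp{Z_{i-1}-Z_i}\le2\Gamma.
\end{equation}

Suppose that step $i$ decommissions $s$. Let $E_j$ be the event that in this step the car moves from $s$ to a server outside $C=C_j(s)$. We claim that
\begin{equation}
\label{eq:exit}
\eta(C)\Prob{E_j}\le\Exp{Z_{i-1}-Z_i}.
\end{equation}
This is trivial if no server outside $C$ is in commission. Otherwise condition on all the random variables except $\xi=\xi(C)$, and write $\eta=\eta(C)$. Let $a$ be the highest score in commission outside $C$. Inside $C$, the highest scores in commission before and after the step have the form $b+\eta\xi$ and $b'+\eta\xi$, where $b\ge b'$ do not depend on $\xi$. We take $b'=-\infty$ if nothing in $C$ remains. Put $u=(a-b)/\eta$ and $u'=(a-b')/\eta$. The event $E_j$ implies $u\le\xi\le u'$. Moreover
\[
Z_{i-1}-Z_i=\eta\bigl((\xi-u)_+-(\xi-u')_+\bigr),
\]
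whose conditional expectation is $\eta\int_u^{u'}\Prob{\xi>x}\,dx$. At every real $x$, the density of $\xi$ is at most $\Prob{\xi>x}$. So this expectation is at least $\eta\Prob{u\le\xi\le u'}$, which proves~\eqref{eq:exit}.

If the car moves a positive distance in step $i$, then $E_J$ occurs. Let $j$ be the least index for which $E_j$ occurs. The car stays in $C_{j-1}(s)$, or in $S$ when $j=1$, so it moves at most $2\epsilon_j$. Thus its expected movement in this step is at most
\begin{align*}
\sum_j2\epsilon_j\Prob{E_j}
&\le2\sum_j\sqrt{\epsilon_jH(C_j(s))}\;\Exp{Z_{i-1}-Z_i}&&\text{by \eqref{eq:exit}}\\
&\le2\Gamma\,\Exp{Z_{i-1}-Z_i}&&\text{by definition of $\Gamma$.}
\end{align*}
Now sum over $i$ and apply~\eqref{eq:range}.
\end{proof}

\subsection{Ladders in a Tree}
\label{subsec:ladders}

Let $T'$ be obtained from the smallest subtree containing the servers by suppressing all vertices of degree two that hold no server. Then $T'$ has $L$ leaves and $m\le2k$ edges, and distances between servers are unchanged. Root $T'$ at an arbitrary vertex. From now on \emph{the variables $r$ and $A$ range over the powers $2^i$ with $i\in\mathbb Z$}.

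\begin{definition}
For a vertex $v$ of $T'$, let $\lambda(v)$ be the number of childless vertices in the subtree rooted at $v$, and let $G(v)=\ln\lambda(v)$. Let $v\up x$ be the highest ancestor of $v$ within distance $x$ of $v$, where $v$ counts as its own ancestor. The \emph{growth} at $v$ at scale $r$ is
\[
\delta_r(v)=G(v\up4r)-G(v\up2r)\ge0.
\]
The \emph{top} of a connected subtree of $T'$ is its highest vertex. Its \emph{depth} is the largest distance from the top to one of its vertices.
\end{definition}

Only finitely many of the growths at $v$ are nonzero, and their sum telescopes:
\begin{equation}
\label{eq:growth}
\sum_r\delta_r(v)\le\ln L.
\end{equation}

\begin{lemma}
\label{lem:ladder}
Let $K$ be a connected subtree of $T'$ that contains a server and has top $t$ and depth at most $A$. The servers in $K$ have a ladder of size
\[
O\Bigl(\sqrt A+\max_{y\in K}\sum_{r<d(t,y)}\sqrt{r\,\delta_r(y)}\Bigr).
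\]
\end{lemma}

\begin{proof}
Take $D=8A$. Fix $j\ge1$ and put $\epsilon=A2^{-j}=\epsilon_j/8$. For $y\in K$ let $i(y)=\lfloor d(t,y)/\epsilon\rfloor$, which lies in $\{0,\dots,2^j\}$. Let $z(y)$ be the highest vertex on the path from $t$ to $y$ with $d(t,z(y))\ge(i(y)-2)\epsilon$. The partition $\Pc_j$ groups the servers according to the pair $(i(y),z(y))$ of their vertex $y$. Since $d(z(y),y)<3\epsilon$, each part has diameter less than $6\epsilon\le\epsilon_j$. We end the ladder once $6\epsilon$ is less than every edge length.

Give the part with pair $(i,z)$ the weight
\[
\theta=\frac{\lambda(z)}{(2^j+1)\lambda(t)}.
\]
Among the vertices $z$ that occur with a fixed $i$, none is a proper ancestor of another. So their values $\lambda(z)$ sum to at most $\lambda(t)$, and the weights sum to at most $1$.

We next show that
\begin{equation}
\label{eq:drop}
G(t)-G(z(y))\le\sum_{\epsilon\le r<d(t,y)}\delta_r(y).
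\end{equation}
This is clear if $z(y)=t$. Otherwise $d(t,y)\ge3\epsilon$, and $z(y)$ is an ancestor of $y\up2\epsilon$. Let $R$ be the largest power of two below $d(t,y)$. Then $y\up4R$ is an ancestor of $t$. The right side of~\eqref{eq:drop} equals $G(y\up4R)-G(y\up2\epsilon)$, which is at least the left side.

For a server $s$ at $y$, inequality~\eqref{eq:drop} gives $H(C_j(s))\le j+2+\sum_{\epsilon\le r<d(t,y)}\delta_r(y)$. The square root is subadditive, so
\[
\sum_j\sqrt{\epsilon_jH(C_j(s))}
\le\sum_j\sqrt{8A2^{-j}(j+2)}
+\sum_{r<d(t,y)}\sqrt{\delta_r(y)}\sum_{j:\,A2^{-j}\le r}\sqrt{8A2^{-j}}.
\]
The first sum is $O(\sqrt A)$, and the innermost sum is $O(\sqrt r)$.
\end{proof}

\subsection{Optimal Search}
\label{subsec:optsearch}

\begin{theorem}
\label{thm:search}
There is an $O(\log L)$-competitive randomized posted-price algorithm for online metrical search on a tree. For each $L$, every randomized online algorithm has ratio $\Omega(\log L)$ on the star with $L$ leaves.
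\end{theorem}

\begin{proof}
By Theorem~\ref{thm:price} it suffices to give an ordinary online algorithm. Initially all servers are in commission. A request at a vertex that has a server in commission decommissions the first such server, in a fixed order. In a search instance with $\OPT>0$, exactly one request finds no such server. We call it the car, and we let $o$ be its vertex. Some server at distance $\OPT$ from $o$ is never decommissioned.

The car is matched to the first server at which it parks. A request that decommissions the server occupied by the car is matched to the next server at which the car parks. Any other request is matched, at no cost, to the server that it decommissions. So the cost is the distance traveled by the car. If a second car appears, the input is not a search instance, and we finish greedily.

Let $K_A$ be the set of vertices of $T'$ within distance $A$ of $o$. When nonempty, this is a connected subtree of depth at most $2A$. By the Cauchy--Schwarz inequality and~\eqref{eq:growth},
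\[
\sum_{r<2A}\sqrt{r\,\delta_r(y)}\le\sqrt{2A\ln L}.
\]
So by Lemma~\ref{lem:ladder} the servers in $K_A$ have a ladder with $\Gamma^2=O(A\log L)$. The car always runs \LS\ in $K_A$ for the least $A$ such that $K_A$ has a server in commission, and it draws fresh scores whenever $A$ changes. The times of these changes depend only on the input. By Lemma~\ref{lem:search}, the phase with radius $A$ has expected cost $O(A\log L)$, including its first move of length at most $2A$. Every phase has $A<2\OPT$, so the total is $O(\log L)\,\OPT$.

The lower bound is the standard one (see~\cite{MNP}). Put a server at each leaf of a star with unit edges. Request the center, and then $L-1$ distinct leaves in uniformly random order, so that $\OPT=1$. When $j\ge2$ leaves are unrequested, the algorithm has already used at least one of them. The next request arrives at that leaf with probability $1/j$, and then it pays $2$. The expected cost is therefore at least $\sum_{j=2}^L2/j$.
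\end{proof}

\section{The \PM\ Algorithm}
\label{sec:match}

In subsection~\ref{subsec:build} we give an algorithm \PB\ that cuts $T'$ into nested pieces before the first request. In subsection~\ref{subsec:pmdesc} we describe \PM, which runs many copies of \LS\ in these pieces. Subsection~\ref{subsec:pmanalysis} bounds its competitive ratio.

Let $h$ be the largest number of vertices with two or more children on a path from the root of $T'$ to a leaf, and set
\[
\mu=\max\bigl\{1,\ \min\{h,\ \log_2\log_2L\}\bigr\}.
\]

\subsection{The \PB\ Algorithm}
\label{subsec:build}

For each $A$ we want pieces that can be searched at cost $O(A)$. Lemma~\ref{lem:ladder} shows that we must control the depth of a piece and also the sum of the terms $\sqrt{r\delta_r}$. So we define an edge length that measures both, and we cut the tree according to it.

\begin{definition}
For an edge $e$ of $T'$ with lower endpoint $v$, let
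\[
g_r(e)=G(v\up4r)-G(v\up r)=\delta_r(v)+\delta_{r/2}(v).
\]
Let $f_A(a)=\sqrt{a/A}$ if $a\ge A/\mu^2$, and let $f_A(a)=0$ otherwise. The \emph{$A$-length} of $e$ is
\[
\ell_A(e)=\frac{w_e}{A}\cdot\mathbf 1[A\le mw_e]+\sum_r\min\Bigl\{1,\frac{w_e}{r}\Bigr\}\,f_A\bigl(r\,g_r(e)\bigr).
\]
\end{definition}

Ignoring very short edges in the first term is the usual way~\cite{Bartal} to avoid a dependence on the aspect ratio.

\medskip\noindent
{\bf \PB\ Description:} Draw $U$ uniformly from $[0,1)$. Let $D_A(v)$ be the $A$-length of the path from the root to $v$. An edge $(u,v)$ is \emph{$A$-cut} if $\lfloor D_A(u)+U\rfloor\ne\lfloor D_A(v)+U\rfloor$. The \emph{height} $\height(e)$ is the largest $A$ for which $e$ is $A$-cut. It exists because $\ell_A(e)\ge1$ when $A\le w_e$, and $\ell_A(e)=0$ when $A$ is large. The \emph{$A$-pieces} are the components that remain after deleting all edges of height at least $A$.

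\medskip
Each $A$-piece lies in a unique $2A$-piece, which we call its parent. For large $A$ the only piece is $T'$. If $A_0$ is a power of two that is at most every edge length, then the $A_0$-pieces are single vertices.

\begin{lemma}
\label{lem:height}
For every edge $e$ we have $\Exp{\height(e)}=O(\log k+\mu\log L)\cdot w_e$.
\end{lemma}

\begin{proof}
The edge is $A$-cut with probability $\min\{1,\ell_A(e)\}$. For every $a\ge0$,
\begin{equation}
\label{eq:geom}
\sum_AA\,f_A(a)=\sum_{A\le\mu^2a}\sqrt{aA}\le4\mu a.
\end{equation}
Thus
\begin{align*}
\Exp{\height(e)}&\le\sum_AA\min\{1,\ell_A(e)\}\\
&\le\sum_{A\le mw_e}\min\{A,w_e\}+\sum_r\frac{w_e}{r}\sum_AA\,f_A\bigl(r\,g_r(e)\bigr)&&\text{by definition of $\ell_A$}\\
&\le(3+\log_2m)\,w_e+4\mu w_e\sum_rg_r(e)&&\text{by \eqref{eq:geom}}\\
&\le(3+\log_2m+8\mu\ln L)\,w_e&&\text{by \eqref{eq:growth}.}\qedhere
\end{align*}
\end{proof}

\begin{lemma}
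\label{lem:piece}
Every $A$-piece $K$ has depth less than $2A$. If $K$ contains a server, then its servers have a ladder of size $O(\sqrt A)$.
\end{lemma}

\begin{proof}
Let $t$ be the top of $K$, let $y\in K$, and let $Q$ be the path from $t$ to $y$. No edge of $Q$ is $A$-cut, so
\begin{equation}
\label{eq:short}
\sum_{e\in Q}\ell_A(e)<1.
\end{equation}
Hence the edges of $Q$ with $w_e\ge A/m$ have total length less than $A$. So do the other edges, as there are at most $m$ of them. This proves the depth bound. By Lemma~\ref{lem:ladder}, applied with $2A$, it remains to show that
\begin{equation}
\label{eq:goal}
\sum_{r<d(t,y)}\sqrt{r\,\delta_r(y)}=O(\sqrt A).
\end{equation}

Fix $r<d(t,y)$, and let $Q_r$ be the set of edges of $Q$ whose lower endpoint is within distance $r$ of $y$. These edges have total length more than $r$, so $\sum_{e\in Q_r}\min\{1,w_e/r\}\ge1$. Let $v$ be the lower endpoint of an edge $e\in Q_r$. Then $v\up4r$ is an ancestor of $y\up4r$, and $y\up2r$ is an ancestor of $v\up r$. Therefore $g_r(e)\ge\delta_r(y)$. As $f_A$ is nondecreasing,
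\[
\sum_{r<d(t,y)}f_A\bigl(r\,\delta_r(y)\bigr)
\le\sum_{r<d(t,y)}\ \sum_{e\in Q_r}\min\Bigl\{1,\frac{w_e}{r}\Bigr\}f_A\bigl(r\,g_r(e)\bigr)<1,
\]
where the last step uses~\eqref{eq:short}. So the terms of~\eqref{eq:goal} with $r\delta_r(y)\ge A/\mu^2$ sum to less than $\sqrt A$.

Each remaining term is less than $\sqrt A/\mu$. We consider two cases.

\paragraph{Case 1: $\mu\ge h$.} If $\delta_r(y)>0$, then some ancestor of $y$ at distance in $(2r,4r]$ has two or more children. These intervals are disjoint for different $r$. So at most $h$ terms are nonzero, and the remaining terms sum to at most $\sqrt A$.

\paragraph{Case 2: $\mu\ge\log_2\log_2L$.} Each term is also at most $\sqrt{r\ln L}$. So the terms with $r\le A/(\mu^2\log_2L)$ sum to $O(\sqrt A/\mu)$. The number of larger values $r<2A$ is at most $2+\log_2(\mu^2\log_2L)=O(\mu)$. Again the remaining terms sum to $O(\sqrt A)$.
\end{proof}

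\subsection{\PM\ Description}
\label{subsec:pmdesc}

Assume for now that requests arrive only at vertices that hold a server. The algorithm maintains \emph{tokens}. Each token has a level $A\ge A_0$ and belongs to an $A$-piece. When it is created, it draws its own independent \LS\ scores for the servers in that piece, using the ladder of Lemma~\ref{lem:piece}. One token is \emph{senior} to another if it has a lower level, or if it has the same level and was created earlier. Between requests, the tokens hold distinct servers, one each. A server is \emph{available} to a token if it lies in the piece of that token and is not held by a senior token.

\medskip\noindent
{\bf \PM\ Description:} When a request arrives at $v$, create a token of level $A_0$ for the piece $\{v\}$. Place it at $v$ and make it \emph{active}. Then repeat the following steps.
\begin{enumerate}
\item If no server is available to the active token, then the token \emph{expires}. It is replaced, at the same location, by a new active token of twice the level that belongs to the parent piece.
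\item Otherwise the active token moves to its highest-scoring available server $s$ and holds it. If another token was holding $s$, that token loses $s$ and becomes the active one. If not, match the request to $s$ and stop.
\end{enumerate}

Each active token is junior to the one before it. A token whose piece is all of $T'$ never expires, because fewer than $k$ servers are held. So the process stops. A server that is held once remains held, so the held servers are exactly those matched to earlier requests, and the matching is valid. The active tokens trace a walk from the request to its server. Hence the cost of \PM\ is at most the total distance moved by tokens.

\subsection{\PM\ Analysis}
\label{subsec:pmanalysis}

In the next two lemmas the pieces are fixed.

\begin{lemma}
\label{lem:token}
Tokens of level $A_0$ do not move. For $A>A_0$, the expected total distance moved by tokens of level $A$ is $O(A)$ times their expected number.
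\end{lemma}

\begin{proof}
The first statement holds because the $A_0$-pieces are single vertices. For the second, consider the $j$th token $\tau$ of level $A$. Condition on the scores of all tokens of lower level and of the first $j-1$ tokens of level $A$. No token is affected by its juniors. So the conditioning determines whether and when $\tau$ is created, its piece $K$, and the servers available to it at all later times. It reveals nothing about the scores of $\tau$.

A held server can pass only to a more senior token, so the set available to $\tau$ only shrinks. Until it expires, $\tau$ holds its highest-scoring available server after each request. Thus $\tau$ runs \LS\ on a fixed decreasing sequence of sets. It is created inside $K$, so its first move has length at most $4A$. By Lemmas~\ref{lem:search} and~\ref{lem:piece}, its later moves have expected total length $O(A)$. Summing over $j$ proves the lemma.
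\end{proof}

\begin{lemma}
\label{lem:count}
Fix an optimal matching. For $A\ge A_0$, let $N_A$ be the number of its pairs whose endpoints lie in different $A$-pieces. Then at most $N_A$ tokens of level $2A$ are created.
\end{lemma}

\begin{proof}
Let $K$ be an $A$-piece that contains $\sigma$ servers and receives $q$ requests in total. Suppose that $x>0$ of its tokens of level $A$ expire. Call a token \emph{internal} if its level is at most $A$ and its piece lies in $K$. The number of internal tokens rises by one with each request in $K$ and falls by one with each of these $x$ expirations. It does not change otherwise.

At the last of these expirations, every server in $K$ is held by a senior token. Such a token has level at most $A$ and its piece meets $K$, so it is internal. Hence $q-x\ge\sigma$. The optimal matching sends at least $q-\sigma\ge x$ requests from $K$ to servers outside $K$. Now sum over the $A$-pieces.
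\end{proof}

\begin{theorem}
\label{thm:match}
There is a randomized posted-price algorithm for online metrical matching on a tree with competitive ratio $O(\log k+\mu\log L)$. In particular the ratio is $O(\log k\log\log k)$ on every tree and $O(\log k)$ on every spider.
\end{theorem}

\begin{proof}
First suppose that all requests arrive at vertices that hold a server. Fix an optimal matching $M$, and let $Q(\pi)$ be the path in $T'$ between the endpoints of a pair $\pi\in M$. The pair is counted in $N_A$ exactly when $Q(\pi)$ has an edge of height at least $A$. By Lemmas~\ref{lem:token} and~\ref{lem:count}, the expected cost of \PM\ for fixed pieces is at most a constant times
\[
\sum_{A\ge A_0}A\,N_A\le2\sum_{\pi\in M}\ \sum_{e\in Q(\pi)}\height(e).
\]
By Lemma~\ref{lem:height}, the expectation of the right side is $O(\log k+\mu\log L)\,\OPT$.

For general requests, move each one to the vertex of its nearest server, used or not, before passing it to \PM. These moves have total length at most $\OPT$, and the new instance has optimal cost at most $2\OPT$. So the same bound holds. Theorem~\ref{thm:price} then converts the algorithm into a posted-price algorithm.

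Finally, $L\le k$ and $\mu\le\max\{1,\log_2\log_2L\}$. If $T$ is a spider, root $T'$ at its vertex of degree above two, or at an end if $T'$ is a path. Then $h\le1$ and $\mu=1$.
\end{proof}

The token argument needs only a nested family of pieces with small ladders. As a last application, it removes the factor $\log\log b$ from the bound in~\cite{GRV}. Here a $2$-HST has all its leaves at the same level, and its edge lengths are $1$ at the leaves and double at each level above. Servers and requests lie at leaves.

\begin{corollary}
On $2$-HSTs with at most $b\ge2$ children per node, there is an $O(\log b)$-competitive randomized posted-price algorithm for online metrical matching. This is optimal up to a constant factor.
\end{corollary}

\begin{proof}
Take the $2^i$-pieces to be the subtrees with $i$ levels of edges, and let $A_0=1$. For such a piece with $i\ge1$, put $D=2^{i+1}$. For $1\le j\le i$, partition its servers according to the subtrees $j$ levels below its top, and give each part weight $b^{-j}$. This ladder has size
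\[
\sum_{j=1}^i\sqrt{D2^{-j}(1+j\ln b)}=O\bigl(\sqrt{2^i\log b}\,\bigr).
\]
So Lemma~\ref{lem:token} holds with $O(A\log b)$ in place of $O(A)$, and Lemma~\ref{lem:count} is unchanged. Leaves in different $A$-pieces are at distance at least $A$, which gives $\sum_AA\,N_A\le2\OPT$. Now apply Theorem~\ref{thm:price}. For the lower bound, use the instance in Theorem~\ref{thm:search} on a star with $b$ leaves, with the first request at a leaf that holds no server.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ACEPS} A.~Antoniadis, C.~Coester, M.~Eli\'a\v s, A.~Polak and B.~Simon. Online metric algorithms with untrusted predictions. ICML, 2020.

\bibitem{AAP} S.~Arndt, J.~Ascher and K.~Pruhs. An $O(\log n)$-competitive posted-price algorithm for online matching on the line. arXiv:2310.12394, 2023.

\bibitem{BBGN} N.~Bansal, N.~Buchbinder, A.~Gupta and J.~Naor. A randomized $O(\log^2k)$-competitive algorithm for metric bipartite matching. \emph{Algorithmica} 68, 2014.

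\bibitem{Bartal} Y.~Bartal. Probabilistic approximation of metric spaces and its algorithmic applications. FOCS, 1996.

\bibitem{BGKP} M.~Bender, J.~Gilbert, A.~Krishnan and K.~Pruhs. Competitively pricing parking in a tree. arXiv:2007.07294, 2020.

\bibitem{BGP} M.~Bender, J.~Gilbert and K.~Pruhs. A poly-log competitive posted-price algorithm for online metrical matching on a spider. FCT, 2021.

\bibitem{BCLL} S.~Bubeck, M.~B.~Cohen, J.~R.~Lee and Y.~T.~Lee. Metrical task systems on trees via mirror descent and unfair gluing. SODA, 2019.

\bibitem{CEFJ15} I.~R.~Cohen, A.~Eden, A.~Fiat and {\L}.~Je\.z. Pricing online decisions: beyond auctions. SODA, 2015.

\bibitem{CEFJ19} I.~R.~Cohen, A.~Eden, A.~Fiat and {\L}.~Je\.z. Dynamic pricing of servers on trees. APPROX/RANDOM, 2019.

\bibitem{FRT} J.~Fakcharoenphol, S.~Rao and K.~Talwar. A tight bound on approximating arbitrary metrics by tree metrics. \emph{J. Comput. Syst. Sci.} 69, 2004.

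\bibitem{GRV} P.~Gor, S.~Roy and K.~Varadarajan. Near-optimal online metric matching on $\Delta$-ary HSTs. arXiv:2609.25292, 2026.

\bibitem{GL} A.~Gupta and K.~Lewi. The online metric matching problem for doubling metrics. ICALP, 2012.

\bibitem{KV} A.~Kalai and S.~Vempala. Efficient algorithms for online decision problems. \emph{J. Comput. Syst. Sci.} 71, 2005.

\bibitem{KP} B.~Kalyanasundaram and K.~Pruhs. Online weighted matching. \emph{J. Algorithms} 14, 1993.

\bibitem{KMV} S.~Khuller, S.~G.~Mitchell and V.~V.~Vazirani. On-line algorithms for weighted bipartite matching and stable marriages. \emph{Theoret. Comput. Sci.} 127, 1994.

\bibitem{KPR} P.~Klein, S.~A.~Plotkin and S.~Rao. Excluded minors, network decomposition, and multicommodity flow. STOC, 1993.

\bibitem{MNP} A.~Meyerson, A.~Nanavati and L.~Poplawski. Randomized online algorithms for minimum metric bipartite matching. SODA, 2006.

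\bibitem{Rag} S.~Raghvendra. Optimal analysis of an online algorithm for the bipartite matching problem on a line. SoCG, 2018.

\bibitem{Tal} M.~Talagrand. \emph{Upper and Lower Bounds for Stochastic Processes}. Springer, 2014.

\end{thebibliography}

\end{document}
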